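\documentclass{amsart}
\usepackage{enumerate,amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Oc}{\mathbb{O}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Le}{\mathcal{L}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\UU}{U}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
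\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Foliations and cubic polynomials]{Singular Riemannian foliations generated in degree at most three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the infinitesimal singular Riemannian foliations, and more generally the manifold submetries of spheres, whose algebra of basic polynomials is generated in degree at most three. This extends the classification in degree two by Mendes and Radeschi. Up to products and connected components, the only inhomogeneous examples are Clifford foliations and pullbacks of quadratic foliations by the octonionic Hopf map.
\end{abstract}

\maketitle

\section{Introduction}

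An \emph{infinitesimal foliation} is a singular Riemannian foliation $\F$ of a Euclidean space $V$ whose leaves are closed and include the origin. It is \emph{homogeneous} if its leaves are the orbits of a connected subgroup of $\OO(V)$. Lytchak and Radeschi \cite{LR} proved that $\F$ is determined by the finitely generated algebra $\R[V]^\F$ of \emph{basic} polynomials, those constant on leaves. One can therefore try to classify infinitesimal foliations by the degrees of their generators. Generators of degree one only contribute trivial factors, and we assume there are none.

Mendes and Radeschi \cite{MRq} settled degree two. They showed that the connected components of the level sets of $\R[V]^\F_2$ form an infinitesimal foliation, which is a product of homogeneous foliations and of the Clifford foliations of \cite{Rad}. This article settles degree three.

We use the language of \cite{MRl,MRm}, which also allows disconnected leaves. A subalgebra $B\subset\R[V]$ is \emph{Laplacian} if it contains $|x|^2$ and is preserved by $\Delta$. Its partition into level sets is denoted $\Le(B)$. We call $B$ a \emph{cubic algebra} if it is Laplacian and generated by homogeneous polynomials of degree two or three. For every $\F$, the basic quadratics generate a cubic algebra. The basic quadratics and cubics together generate one exactly when $\ip{\nabla f,\nabla g}$ is a polynomial in the basic quadratics for all basic cubics $f,g$. This is automatic if $\R[V]^\F$ needs no generator of degree four.

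\begin{maintheorem}\label{MT:srf}
Let $B$ be a cubic algebra. Then the connected components of $\Le(B)$ form an infinitesimal foliation. It is a product of homogeneous foliations, Clifford foliations, and foliations defined by octonionic Hopf pullbacks.
\end{maintheorem}

The last kind of factor is defined as follows. A \emph{similarity space} on a Euclidean space $U$ is a subspace $\D=\R I\oplus\D_0$ of $\End(U)$ such that every element of $\D_0$ is skew and has scalar square. If $\D$ is an algebra, it is isomorphic to $\R$, $\C$ or $\HH$. Let $\A=\R,\C,\HH$ or $\Oc$, put $d=\dim\A$, and consider the Hopf map
\[
\pi:\A^2\to\R^{d+1},\qquad \pi(u,v)=(|u|^2-|v|^2,\,2u\bar v).
\]
Choose an orthogonal splitting $\R^{d+1}=\Sigma_0\oplus U$ with $U\neq0$, an integer $a\geq1$, and a similarity space $\D$ on $U$, required to be an algebra if $a\geq2$. For $(x,z_1,\dots,z_a)\in V=\A^2\oplus U^a$, let $z_0$ be the $U$-component of $\pi(x)$. The \emph{Hopf pullback} with these data is the algebra generated by
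\[
|x|^2,\qquad \ip{\pi(x),s}\quad(s\in\Sigma_0),\qquad \ip{Dz_i,z_j}\quad(D\in\D,\ 0\leq i,j\leq a).
\]
It is \emph{octonionic} if $\A=\Oc$. This is Radeschi's composition \cite{Rad}, applied to only one summand of a quadratic foliation of $U^{a+1}$.

\begin{table}[ht]
\footnotesize
\begin{tabular}{rllll}
\hline
 & $G$ & $V$ & Cubics & Range\\
\hline
1 & $\Z/3$ & $\C^n$ & $x_ix_jx_l$ & $n\geq1$\\
2 & $S_3$ & $\C^n$ & $\re(x_ix_jx_l)$ & $n\geq1$\\
3 & $\SO(3),\SU(3),\Sp(3),F_4$ & $H_3^0(\A)$ & $\tr x^3$ & \\
4 & $\SO(3)$ & $(\R^3)^n$ & $\det(x_i,x_j,x_l)$ & $n\geq3$\\
5 & $\SU(3)$ & $(\C^3)^n$ & $\det(x_i,x_j,x_l)$ & $n\geq3$\\
6 & $G_2$ & $(\R^7)^n$ & $\ip{x_i\times x_j,x_l}$ & $n=3,4$\\
7 & $\OO(2),\UU(2),\Sp(2)$ & $(\K^2)^n\oplus H_2^0(\K)$ & $x_i^*zx_j$ & $n\geq2$\\
8 & $\UU(1)$ & $\C^n\oplus\C^a$ & $x_ix_j\bar z_l$ & $n\geq2$\\
9 & $\Sp(1)$ & $\HH^n\oplus\im\HH$ & $\bar x_izx_j$ & $n\geq1$\\
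10 & $\OO(2),\UU(2)$ & $(\K^2)^n\oplus\K^a$ & $\det(x_i,x_j)\bar z_l$ & $n\geq3$, $\K\neq\HH$\\
11 & $\SO(4),\Spin(7)$ & $\A^3\oplus\im\A$ & $\ip{zx_i,x_j}$ & $\A=\HH,\Oc$\\
12 & $\SU(4)$ & $(\C^4)^n\oplus\R^6$ & $z(x_i,x_j)$ & $n=2,3$\\
13 & $\OO(1)^2,\UU(1)^2,\Sp(1)^2$ & $\K^n\oplus\K^m\oplus\K^a$ & $\bar x_iz_ly_j$ & $n,m\geq2$;\\
 & & & & $a=1$ if $\K=\HH$\\
\hline
\end{tabular}
\medskip
\caption{Cubic algebras coming from groups.}\label{table}
\end{table}

The other building blocks are listed in Table \ref{table}. There $\K=\R,\C,\HH$ and $a\geq1$, the symbol $H^0_r$ denotes traceless Hermitian $r\times r$ matrices, and $\R^6$ is the $\SU(4)$-invariant real form of $\Lambda^2(\C^4)^*$. The group acts on the variables $x_i,y_j$ by its usual representations, and on the variables $z_l$ so that the cubics are invariant. Each row stands for the algebra generated by the quadratic $G$-invariants and the real components of the listed cubics. We add two truncated rows:
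\begin{itemize}
\item[($5'$)] row 5 with $n=3$, keeping only the real part of the determinant;
\item[($9'$)] row 9 with $n=1$, keeping only two of the three components of $\bar xzx$.
\end{itemize}
Theorem \ref{MT:srf} is deduced from the following, which is our main result.

\begin{maintheorem}[Classification]\label{MT:class}
Up to isometry, every cubic algebra is a tensor product of Laplacian algebras generated in degree two, Hopf pullbacks, and algebras from rows $1$--$13$, $5'$ and $9'$.
\end{maintheorem}

Every entry of this list occurs.

\begin{maintheorem}[First Fundamental Theorem]\label{MT:fft}
The Hopf pullbacks and the algebras in rows $1$--$13$, $5'$, $9'$ are cubic algebras. In particular each contains all polynomials constant on its level sets. The algebra in each row equals $\R[V]^G$, except in rows $5'$, $9'$ and in row $6$ with $n=4$, where each level set is a union of at most two $G$-orbits.
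\end{maintheorem}

We also determine exactly which Hopf pullbacks give inhomogeneous foliations. The analogous question for composed foliations was studied in \cite{GR}.

\begin{maintheorem}[Homogeneity]\label{MT:hom}
The foliation by the connected components of the level sets of a Hopf pullback is homogeneous if and only if either $\A\neq\Oc$, or $\D=\R I$ and $\dim U\geq a+6$.
\end{maintheorem}

Theorem \ref{MT:class} extends two earlier classifications, and its proof uses both. The case with no cubic generator is \cite{MRq}. The case of one quadratic and one cubic generator is Cartan's theorem on isoparametric hypersurfaces with three principal curvatures \cite{Car,Tka}. More recently, Cui \cite{Cui} studied Laplacian algebras with three generators of degrees $(2,2,g)$, and the smallest Laplacian algebra containing a given minimal cubic. Many of the individual cubics above are familiar from invariant theory and from the theory of minimal cones \cite{Weyl,FT,Cui}. The contribution here is the completeness of the list, with no restriction on the number of generators. Remark \ref{R:limits} shows that the basic polynomials of degree at most three of an arbitrary $\F$ need not define a foliation, and says what is left open.

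Section \ref{S:basic} derives the quartic identities on which the proofs rest. Section \ref{S:hopf} gives a criterion for recognizing Hopf pullbacks. Theorem \ref{MT:class} is proved in Section \ref{S:class}, Theorem \ref{MT:fft} in Section \ref{S:fft}, and Theorems \ref{MT:hom} and \ref{MT:srf} in Section \ref{S:hom}. Appendix \ref{A:hopf} collects the facts about Hopf maps and trialities used throughout.

\section{Algebras of basic polynomials}\label{S:basic}

We start with two results from the literature.

\begin{theorem}[{\cite[Theorems A, D and Proposition 37]{MRl}, \cite[Theorem A]{MRm}}]\label{T:lap}
The algebra generated by a set $S\ni|x|^2$ is Laplacian if and only if it contains $\Delta f$ and $\ip{\nabla f,\nabla g}$ for all $f,g\in S$. A Laplacian algebra $B$ is graded and contains every polynomial constant on its level sets. These level sets are equidistant smooth submanifolds, and their connected components form a transnormal system.
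\end{theorem}

A transnormal system is a singular Riemannian foliation if the tangent spaces of its leaves are spanned by smooth vector fields tangent to all leaves.

We identify a symmetric endomorphism $E$ with the quadratic form $\ip{Ex,x}$. The quadratic part $J=B_2$ of a Laplacian algebra is then a Jordan subalgebra of $\Sym^2(V)$ containing $I$. The classification in \cite[Sections 3 and 7]{MRq} uses only this property, and reads as follows.

\begin{theorem}[\cite{MRq}]\label{T:quad}
There are orthogonal decompositions $V=\bigoplus V_\alpha$ and $J=\bigoplus J_\alpha$ such that each $V_\alpha$ has the form $W^n$, and $J_\alpha$ is spanned by
\[
\ip{Ex_i,x_j},\qquad E\in\E,\quad 1\leq i,j\leq n.
\]
Here $\E$ is a similarity space on $W$, and is an algebra if $n\geq3$.

For any such data these forms generate a Laplacian algebra $A(W,\E,n)$, and the components of its level sets form a homogeneous or a Clifford foliation. If $\E$ is an algebra, then $A(W,\E,n)$ is the algebra of invariants of the centralizer of $\E$ in $\OO(W)$.
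\end{theorem}

The $V_\alpha$ are the \emph{isotypical components}, $n$ is the \emph{rank} of $V_\alpha$, and the copies of $W$ are its \emph{summands}. We write $\nabla_i$ for the gradient in the variable of one summand, and $J^2$ for the span of all products of two forms in $J$.

\begin{lemma}\label{L:ops}
Let $B$ be a cubic algebra, $J=B_2$ and $C=B_3$.
\begin{enumerate}[a)]
\item $B$ is multi-graded with respect to the summands. Within an isotypical component, $B$ is preserved by the operators $\ip{Ex_i,\nabla_j}$ with $E\in\E$ and $i\neq j$, and by all real linear substitutions $x_i\mapsto\sum_jc_{ij}x_j$.
\item For $E\in J$, the operator $\Delta_E=\tr(E\Hess)$ preserves $B$ and annihilates $C$.
\item For all $f,g\in C$ and every summand,
\begin{equation}\label{E:star}
\ip{\nabla_if,\nabla_ig}\in J^2.\tag{$*$}
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
For $E\in J$, the operator $\delta_E=\ip{Ex,\nabla}$ is half the gradient product with $\ip{Ex,x}$, so it preserves $B$. Projections onto summands give the partial Euler operators, hence the multi-grading, as in \cite[Section 5]{MRq}. Off-diagonal elements give $\ip{Ex_i,\nabla_j}+\ip{E^Tx_j,\nabla_i}$. The two terms shift multi-degrees differently, so each preserves $B$. Taking $E=I$, we see that $B$ is invariant under $\operatorname{GL}^+(n,\R)$, which is Zariski dense in all matrices. This proves (a). Part (b) follows from $[\Delta,\delta_E]=2\Delta_E$ and $B_1=0$. For (c), apply $\Delta_E$ to $fg$, with $E$ the projection onto the summand, and use $B_4=J^2$.
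\end{proof}

We use \eqref{E:star} in two ways. First, Theorem \ref{T:quad} tells us all elements of $J^2$ of a given multi-degree. For instance, one of degree $(2,2)$ in variables $x,z$ from different isotypical components is a multiple of $|x|^2|z|^2$. Second, elements of $J^2$ are invariant under the centralizer of $\E$. If a tensor $\sum_b\varphi_b\otimes\varphi_b$ is invariant under this group, then so is the span of the $\varphi_b$.

\section{Hopf pullbacks}\label{S:hopf}

As in Appendix \ref{A:hopf}, we regard the target of $\pi$ as a \emph{Hopf system} $\Sigma\subset\Sym^2(X)$ on $X=\A^2$. The labels (H1)--(H5) refer to that appendix.

\begin{proposition}\label{P:pullback}
Every Hopf pullback $B$ is a cubic algebra. Its level sets are the preimages under $\Pi(x,z)=(\pi(x),z)$ of the level sets of $A'=\R[\Sigma_0]\otimes A(U,\D,a+1)$.
\end{proposition}
\begin{proof}
Since $|\pi(x)|=|x|^2$, the quartic generator $|z_0|^2$ is redundant, and the level sets are as stated. The algebra $B$ is spanned by the products $|x|^{2s}(F\circ\Pi)$ with $F\in A'$ multi-homogeneous. The components of $\pi$ are harmonic, and their gradients are orthogonal of length $2|x|$. Hence
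\[
\Delta(F\circ\Pi)=4|x|^2(\Delta_\Sigma F)\circ\Pi+(\Delta_{U^a}F)\circ\Pi.
\]
Both partial Laplacians preserve $A'$ by Lemma \ref{L:ops}(b). The product rule and Euler's identity take care of the factor $|x|^{2s}$.
\end{proof}

\begin{proposition}[Recognition]\label{P:recognize}
Let $B$ be a cubic algebra on $X\oplus U^a$, where $U^a$ is an isotypical component, and suppose $C\neq0$ has bi-degree $(2,1)$. Let $N$ be the space of linear maps $P:U\to\Sym^2(X)$ with $\ip{P_{z_1}x,x}\in C$. Write the part of $J$ supported on $X$ as $\R I\oplus\Sigma_0$, with $\Sigma_0$ traceless. Assume that each non-zero $P\in N$, suitably scaled, is an isometry onto the orthogonal complement of $\Sigma_0$ in a Hopf system containing $\Sigma_0$.

Then $B$ is a Hopf pullback, or row $9$ with $n=1$, or row $9'$, or row $12$ with $n=2$.
\end{proposition}
\begin{proof}
By Lemma \ref{L:ops}(a), $N$ determines $C$. The formula $P_z^2=\|P\|^2|z|^2I$ defines a Euclidean norm on $N$. If $P\perp Q$, then $P_z$ and $Q_z$ anticommute. Fix a unit $P\in N$.

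\textbf{Case 1: $a\geq2$.} Let $\D$ be the similarity space of $U^a$, and let $Q\in N$. By \eqref{E:star}, $\ip{P_{z_1}x,Q_{z_2}x}$ is a sum of terms $\ip{Ex,x}\ip{z_1,Dz_2}$ with $E\in\R I\oplus\Sigma_0$ and $D\in\D$. Any $E\in\Sigma_0$ anticommutes with $P_z$, so $\tr E(P_zQ_{z'}+Q_{z'}P_z)=0$. Therefore
\[
P_zQ_{z'}+Q_{z'}P_z=2\ip{z,Dz'}I
\]
for some $D\in\D$. Then $Q_{z'}-P_{Dz'}$ anticommutes with the Hopf system $\Sigma_0\oplus P_U$, and vanishes by (H1). So $N\subset P\circ\D$. Lemma \ref{L:ops}(a) gives $N\circ\D\subset N$. Hence $N=P\circ\D$ and $\D$ is an algebra, so $B$ is a Hopf pullback.

\textbf{Case 2: $a=1$.} Suppose first that
\begin{equation}\label{E:image}
Q_U\subset P_U\qquad\text{for all }Q\in N.
\end{equation}
Then $N=P\circ\D$ for a linear space $\D\ni I$ of multiples of isometries. Such a $\D$ is a similarity space, and $B$ is a Hopf pullback.

So assume \eqref{E:image} fails. Then $\dim N\geq2$. Put $t=\dim\Sigma_0$ and $k=\dim U=d+1-t$. We have $k\geq2$ by (H1). Also $d\neq1$, since for $d=1$ the space $P_U$ would contain all traceless symmetric matrices. If $d=4$ or $8$, fix orthonormal bases of $\Sigma_0$ and $U$. The product of the resulting basis of $\Sigma_0\oplus P_U$ is $\pm I$ by (H3). This sign is constant on the unit sphere of $N$, and $P\mapsto-P$ multiplies it by $(-1)^k$. So $k$ is even. By (H4), if $(d,t)=(4,3),(8,5)$ or $(8,7)$, every symmetric matrix anticommuting with $\Sigma_0$ lies in $P_U$, and \eqref{E:image} holds. Three possibilities remain.

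\emph{Suppose $t=1$.} Then $X$ has two summands, and the unit elements of $N$ are trialities between these and $U$. By Lemma \ref{L:pencil}, $P^\perp\subset N$ is covered by three linear subspaces, obtained by modifying $P$ in one of its three arguments. So it lies in one of them. After renaming the summands, \eqref{E:image} holds.

\emph{Suppose $(d,t)=(2,0)$.} We may take $X=\HH$, $U=\im\HH$ and $P_zx=zx\ii$. Any $Q\in P^\perp$ has the form $Q_zx=(Lz)x\ii+(L'z)x\jj+(L''z)x\kk$ with $L,L',L''\in\End(U)$. Anticommutation with $P_z$ says that $L$ is skew and $L',L''$ are scalars. Thus $Q_zx=(Lz)x\ii+zxq$ with $q\in\R\jj+\R\kk$. Now $\frac14\tr Q_z^2=|Lz|^2+|q|^2|z|^2$ is a multiple of $|z|^2$. Since $L$ is singular, $L=0$. This gives row 9 with $n=1$, or row $9'$.

\emph{Suppose $(d,t)=(8,3)$.} By (H2) we may take $X=(\C^4)^2$ and $\Sigma_0=H^0_2(\C)$, with $\ip{P_zx,x}$ a multiple of $\re z(x_1,x_2)$ for $z\in\R^6$. The product of an orthonormal basis of $\Sigma_0$ is $\pm\ii$, which anticommutes with $P_z$. By (H4), any $Q\in P^\perp$ has the form $Q_z=P_{Lz}+\ii P_{L'z}$. Anticommutation with $P_z$ says that $L$ is skew and $L'=\lambda I$. Then
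\[
Q_z^2=(|Lz|^2+\lambda^2|z|^2)I+2\lambda\,\ii P_zP_{Lz}
\]
is scalar only if $\lambda Lz=0$. So either $\lambda=0$ on all of $P^\perp$, and \eqref{E:image} holds, or $N$ is spanned by $P$ and $\ii P$. The latter is row 12 with $n=2$.
\end{proof}

\section{Classification via isotypical components}\label{S:class}

Let $B$ be a cubic algebra. By Lemma \ref{L:ops}(a), $C=\bigoplus C_\tau$, where the \emph{type} $\tau=\alpha\beta\gamma$ is an unordered triple of isotypical components, with repetitions allowed. Call $B$ \emph{pure} if $C=C_\tau\neq0$ for a type $\tau$ involving every isotypical component. We first classify pure algebras, and then show that different types do not interact.

\begin{proposition}[One component]\label{P:one}
A pure cubic algebra on an isotypical space $V=W^n$ belongs to one of the rows $1$--$6$ or $5'$.
\end{proposition}
\begin{proof}
Let $C_1\subset C$ consist of the cubics depending only on $x_1$.

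\textbf{Case 1: $C_1\neq0$.} By Lemma \ref{L:ops}, each $f\in C_1$ is harmonic and satisfies $|\nabla f|^2=9\|f\|^2|x|^4$ for a Euclidean norm on $C_1$. Let $\|f\|=1$. Cartan's theorem \cite{Car,Tka} says that, up to isometry, either $W=\C$ and $f=\re x^3$, or $W=H_3^0(\A)$ and $f$ is a multiple of $\tr x^3$. In the second case the maximum of $f$ on the unit sphere is $1$, and it is attained on a copy $Y$ of the projective plane $\A P^2$.

In the second case we claim $\dim C_1=1$. Otherwise take a unit $g\in C_1$ with $\ip{\nabla f,\nabla g}=0$. For $x\in Y$ we have $\nabla f(x)=3x$, so $y=\nabla g(x)/3$ is a unit vector orthogonal to $x$. Differentiating $\ip{\nabla f,\nabla g}=0$ at $x$ gives $(\Hess f)_xy=-6y$. Hence
\[
f(x\cos\theta+y\sin\theta)=\cos3\theta+f(y)\sin^3\theta.
\]
Since $f\leq1$ at $\theta=\pm2\pi/3$, we get $f(y)=0$. So $x\mapsto x\cos\frac{2\pi}3+y\sin\frac{2\pi}3$ is a continuous self-map of $Y$ without fixed points. But $H^*(Y;\Z/2)=(\Z/2)[u]/(u^3)$, so every self-map has mod 2 Lefschetz number $1+\lambda+\lambda^2=1$. This proves the claim.

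The case $n=1$ is now complete, so let $n\geq2$. If $\dim C_1=1$, then $\E=\R I$. Indeed, a complex structure $E\in\E$ gives a skew operator $\ip{Ex_1,\nabla_1}$ on $C_1$, by Lemma \ref{L:ops}(a). It must annihilate $f$, making $f$ invariant under $e^{\pi E}=-I$, which is absurd. Next, applying \eqref{E:star} to $f(x_1)$ and $\ip{x_1,\nabla g(x_2)}$ gives
\begin{equation}\label{E:cartan}
\ip{\nabla f(x_1),\nabla g(x_2)}\in J^2\qquad(f,g\in C_1).
\end{equation}
If $W=H^0_3(\A)$, the partial derivatives of $f$ would therefore span an $\OO(W)$-invariant space of harmonic quadratics. This is impossible, as the harmonic quadratics form an irreducible representation of dimension greater than $\dim W$.

So $W=\C$. By Lemma \ref{L:ops}(b), the operators $\partial_j\bar\partial_l+\partial_l\bar\partial_j$ annihilate $C$. The coefficient of $x_ix_j\bar x_l$ in an element of $C$ is thus symmetric in $i,j$ and skew in $j,l$, hence zero. So $C$ consists of real parts of holomorphic cubics. As $\Sym^3\R^n$ is absolutely irreducible under $\operatorname{GL}(n,\R)$, the space $C$ is spanned by the polarizations of $C_1$. If $\dim C_1=1$ we get row 2. If $\dim C_1=2$, then \eqref{E:cartan} gives $\im\big((x_1\bar x_2)^2\big)\in J^2$. This forces $\E=\C$, and we get row 1.

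\textbf{Case 2: $C_1=0$.} Suppose $0\neq\ip{q(x_1),x_2}\in C$, with $q$ quadratic. By \eqref{E:star} we may assume $|q(x)|=|x|^2$. Substituting $x_2=x_1$ gives $q(x)\perp x$. So $q$ is a self-map of the unit sphere homotopic to the identity. But $q$ is even, so its degree is even, a contradiction.

Hence every multi-homogeneous element of $C$ is trilinear. So $n\geq3$, $\E=\K$ is an algebra, and $C$ is determined by the space $T$ of trilinear forms $\phi$ with $\phi(x_1,x_2,x_3)\in C$. By Lemma \ref{L:ops}(a), each $\phi$ is alternating and satisfies $\phi(x,Ex,z)=0$ for $E\in\K$. Polarizing, $E$ can be moved from any argument to any other. Thus
\[
\phi(EFx,y,z)=\phi(Fx,Ey,z)=\phi(x,Ey,Fz)=\phi(Ex,y,Fz)=\phi(FEx,y,z),
\]
so $\K\neq\HH$, and $\phi=\re\omega$ for a $\K$-trilinear alternating form $\omega$. If $\phi\neq0$, then after scaling
\[
|\omega(x,y,\cdot)|=|x\wedge_\K y|.
\]
Indeed, \eqref{E:star} gives this for $y\perp\K x$, and neither side changes when an element of $\K x$ is added to $y$.

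Let $\K=\C$. A Hermitian form on $\Lambda^2_\C W$ is determined by its values on decomposable vectors. So $\omega$ embeds $\Lambda_\C^2W$ in $W^*$, and $W=\C^3$ (compare \cite{LL}). If $\dim T=2$ we get row 5. If $n\geq4$, the operator $\ip{\ii x_4,\nabla_1}$ shows that $\dim T=2$. So the remaining case is row $5'$.

Let $\K=\R$. Then $\phi$ is a cross product, so by Hurwitz's theorem it is the standard one on $\im\HH$ or $\im\Oc$ \cite{Baez}. Its stabilizer $\SO(3)$ or $G_2$ preserves orientation, while $-I$ does not. So no path of cross products joins $\phi$ to $-\phi$, and $\dim T=1$. Finally, if $\dim W=7$ and $n\geq5$, then \eqref{E:star} gives $\ip{x_1\times x_2,x_3\times x_4}\in J^2$. This would produce a $7$-dimensional $\OO(7)$-invariant subspace of $\Lambda^2\R^7$, which does not exist. We obtain rows 4 and 6.
\end{proof}

Next let $B$ be pure on $V=W^n\oplus U^a$, with $C$ of bi-degree $(2,1)$. Let $\E,\D$ be the two similarity spaces, and $k=\dim U$. Let $M^+$ be the space of linear maps $S:U\to\Sym^2(W)$ with $\ip{S_{z_1}x_1,x_1}\in C$. If $n\geq2$, let $M$ be the space of linear maps $P:U\to\End(W)$ with $\ip{P_{z_1}x_1,x_2}\in C$. By Lemma \ref{L:ops}(a), $M$ determines $C$, is closed under transposition, and has symmetric part $M^+$. Below, $b$ runs over an orthonormal basis of $U$.

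\begin{lemma}\label{L:two}\
\begin{enumerate}[a)]
\item Each non-zero $S\in M^+$, suitably scaled, is an isometry onto a Hopf system on $W$.
\item Suppose $M^+=0$, so that $n\geq2$. Then each non-zero $P\in M$, suitably scaled, satisfies $|P_zx|=|z||x|$, and $P_Ux=(\E x)^\perp$ for all $x\neq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By Lemma \ref{L:ops}, $S_z$ is traceless, $|S_zx|^2$ is a multiple of $|z|^2|x|^2$, and $\sum_b\ip{S_bx,x}^2$ is a multiple of $|x|^4$. Apply Lemma \ref{L:hopf}.

(b) The first identity is \eqref{E:star} for the variable $x_2$. For $E\in\E$, the cubic $\ip{P_{z_1}x_1,Ex_1}$ lies in $C$, so it vanishes. Thus $P_Ux\perp\E x$. By \eqref{E:star} for $z_1$, we have $\sum_b\ip{P_bx_1,x_2}^2\in J^2$. For $|x_1|=1$ and $x_2\perp\E x_1$, this sum is therefore a multiple of $|x_2|^2$. It is also the squared length of the projection of $x_2$ to $P_Ux_1$. Hence $P_Ux_1=(\E x_1)^\perp$.
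\end{proof}

\begin{proposition}[Two components]\label{P:two}
A pure cubic algebra with two isotypical components is a Hopf pullback, or belongs to one of the rows $7$--$12$ or $9'$.
\end{proposition}
\begin{proof}
If $n=1$, apply Proposition \ref{P:recognize} with $X=W$. If $n=2$ and $M^+=0$, apply it with $X=W^2$. Its hypothesis holds because, by Lemma \ref{L:two}(b), the forms $|x_1|^2-|x_2|^2$ and $2\ip{Rx_1,x_2}$ with $R\in\E\oplus P_U$ span a Hopf system.

In the remaining cases, either $n\geq2$ and $M^+\neq0$, or $n\geq3$ and $M^+=0$. Fix $P\in M$ scaled as in Lemma \ref{L:two}, symmetric if $M^+\neq0$. Put $i=1$ if $M^+\neq0$, and $i=3$ otherwise. For $Q\in M$, apply \eqref{E:star} in the variable $x_i$ to $\ip{P_{z_1}x_1,x_i}$ and $\ip{Q_{z_l}x_2,x_i}$. This gives
\begin{equation}\label{E:PQ}
\ip{P_{z_1}x_1,Q_{z_l}x_2}\in J^2.
\end{equation}
For $l=1$ this says $P_z^TQ_z=|z|^2E$ for some $E\in\E$, so $Q=PE$. Conversely $PE\in M$, by applying $\ip{Ex_2,\nabla_1}$ to $\ip{P_{z_1}x_1,x_i}$. Hence
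\[
M=P\E.
\]
If $a\geq2$, then \eqref{E:PQ} with $l=2$ and $Q=P$ gives
\begin{equation}\label{E:a2}
P_z^TP_{z'}\in\E\ \text{ for all }z,z',\qquad k\leq\dim\E,\qquad \D\neq\R I\ \text{ if }k\geq2.
\end{equation}
The last assertion holds because $P_z^TP_{z'}\neq0$ for orthonormal $z,z'$.

\textbf{Case 1: $M^+\neq0$.} Here $\dim W=2d$ and $k=d+1$. For $E\in\E$, we have $EP=(PE^T)^T\in P\E$. So $P_zEP_z$ is the same for all unit $z$, and $\E$ commutes with all $P_zP_{z'}$. By (H5), $\E$ is contained in $\C,\HH,\HH,\R$ for $d=1,2,4,8$ respectively. If $a\geq2$, then by \eqref{E:a2} the products $P_zP_{z'}$ commute with each other. This forces $d=1$ and $\E=\D=\C$, which is row 8.

Let $a=1$. For $S\in M^+$, \eqref{E:star} gives $\sum_b\ip{P_bx_1,x_1}\ip{S_bx_2,x_2}\in J^2$. Fix a unit $x_1$, and let $w=\sum_b\ip{P_bx_1,x_1}b$, a unit vector. Then $\ip{S_wx_2,x_2}$ is a multiple of $|x_2|^2$ plus a form depending only on the projection of $x_2$ to $\E x_1$. So
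\begin{equation}\label{E:eigen}
(\E x_1)^\perp\text{ lies in an eigenspace of }S_w.
\end{equation}
Taking $S=P$ gives $\dim\E\geq d$. This excludes $d=8$. For $d=4$ it gives $\E=\HH$, which is row 7. For $d=1$ we get row 7 or 8, according as $\E=\R$ or $\C$.

For $d=2$, take $W=\HH$ and $P_zx=zx\ii$, so that $\E\subset\HH$ acts by right multiplication. If $\E=\HH$ we get row 9. Otherwise choose $0\neq y\perp\E$, and take $x_1=1$, so that $w=-\ii$. For $q\in\E\cap\ii^\perp$, the map $S_zx=zxq\ii$ lies in $M^+$, and \eqref{E:eigen} gives $\ii yq\ii\in\R y$. So $\E\cap\ii^\perp$ is a line, and $\dim\E=2$. By \eqref{E:eigen}, $\E$ is then the eigenspace of $x\mapsto\ii x\ii$ containing $1$. That is, $\E=\C$, which is row 7.

\textbf{Case 2: $M^+=0$ and $n\geq3$.} Now $\E=\K$ is an algebra. By Lemma \ref{L:two}(b), each $P_z$ anticommutes with $\im\K$, so $\K\neq\HH$. Moreover $\K\oplus P_U$ is a similarity space of dimension $d=\dim W$. By Hurwitz's theorem, its skew part is conjugate to left multiplication by $\im\A$ on $\A$. Conjugation by unit elements of this skew part acts transitively on its lines. So the data $(W,\K,P)$ are determined up to isometry by $(\K,d)$.

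The pairs $(\R,2)$ and $(\C,4)$ give row 10, using \eqref{E:a2} to find $\D$. For the other pairs $(\R,4)$, $(\R,8)$, $(\C,8)$ we have $k=3,7,6$, so $a=1$ by \eqref{E:a2}. If $n\geq4$, then \eqref{E:star} gives $\sum_b\ip{P_bx_1,x_2}\ip{P_bx_3,x_4}\in J^2$. So $P_U$ would be an invariant subspace of $\Lambda^2\R^4$, $\Lambda^2\R^8$ or $\Lambda^2\C^4$, under $\OO(4)$, $\OO(8)$ or $\UU(4)$. These real representations are irreducible of dimensions $6$, $28$ and $12$, a contradiction. Hence $n=3$, and we get rows 11 and 12.
\end{proof}

\begin{proposition}[Three components]\label{P:three}
A pure cubic algebra with three isotypical components is a Hopf pullback, or belongs to row $13$.
\end{proposition}
\begin{proof}
Call the variables $x_i,y_j,z_l$ and the similarity spaces $\E,\E',\D$. The space $T$ of bilinear maps $\mu$ with $\ip{\mu(x_1,y_1),z_1}\in C$ determines $C$. By \eqref{E:star}, each non-zero cubic of this form is a multiple of a triality. If two of the ranks equal one, apply Proposition \ref{P:recognize}, with $X$ the sum of those two components.

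Otherwise we may assume that the first two ranks are at least two, that all summands equal $\A$, and that $T$ contains the product $xy$. For $\mu\in T$, \eqref{E:star} gives
\[
\ip{x_1y_1,\mu(x_2,y_1)}=\ip{x_1,Ex_2}|y_1|^2
\]
for some $E\in\E$, that is, $\mu(x,y)=(Ex)y$. All such maps lie in $T$, by Lemma \ref{L:ops}(a). The same argument applies to each component of rank at least two, so
\[
T=\{(Ex)y:E\in\E\}=\{x(E'y):E'\in\E'\}.
\]
Also $\ip{x_1y_1,x_2y_2}\in J^2$. Putting $y_1=q$ and $y_2=1$ shows that $\E$ contains, and hence consists of, the right multiplications by all $q\in\A$. For each $q$ we thus have $(xq)y=x(E'y)$ for some $E'$. Putting $x=1$ gives $E'y=qy$. So $\A$ is associative and $\E'$ consists of the left multiplications. If the third rank is at least two, then $xqy=D(xy)$ for some $D\in\D$. Putting $x=1$ and then $y=1$ shows that $\A$ is commutative and $\D=\A$. Replacing $y$ by $\bar y$ gives row 13.
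\end{proof}

\begin{lemma}[Disjoint types]\label{L:disjoint}
If $\tau\neq\tau'$ and both $C_\tau$ and $C_{\tau'}$ are non-zero, then $\tau$ and $\tau'$ have no isotypical component in common.
\end{lemma}
\begin{proof}
We first record two facts about any type $\sigma$ with $C_\sigma\neq0$.
\begin{enumerate}[(i)]
\item If $\alpha$ occurs in $\sigma$ and $0\neq v\in V_\alpha$, then $\partial_vC_\sigma\neq0$.
\item If moreover $\beta\neq\alpha$ occurs in $\sigma$ and $0\neq y\in V_\beta$, then $\partial_v\partial_yC_\sigma\neq0$.
\end{enumerate}
Fix a non-zero multi-homogeneous $f\in C_\sigma$. For $E\in J$ we have $[\partial_v,\delta_E]=\partial_{Ev}$. So a counterexample remains one after applying $J_\alpha$ to $v$ and $J_\beta$ to $y$, as long as these stay non-zero. We may thus assume that $v$ and $y$ lie in summands on which $f$ depends. The form $2|\Hess f|^2=\Delta|\nabla f|^2$ lies in $J$, so it is positive definite on the summand of $v$. This proves (i). By \eqref{E:star}, the gradient of $f$ in its remaining argument has squared norm $c|v|^2|y|^2$ at $v+y$, with $c>0$. This proves (ii).

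Now suppose $\alpha$ occurs in both types. Let $f\in C_\tau$, $g\in C_{\tau'}$, and $h=\ip{\nabla_if,\nabla_ig}\in J^2$, for a summand of $V_\alpha$. Note that elements of $J^2$ have even degree in each isotypical component. In each case below we reach the contradiction $C_\tau=0$.

\textbf{Case 1: $\tau=\alpha\beta\gamma$ and $\tau'=\alpha\beta'\gamma'$, with $\{\beta,\gamma\}\cap\{\beta',\gamma'\}=\emptyset$.} By parity, $h=0$ unless $\beta=\gamma$. If $\beta=\gamma$, fix all variables outside $V_\beta$. Then $h$ becomes an element $E\in J_\beta$ of the form $\partial_vf$. So $2\tr E^2=\Delta_E\partial_vf=0$, and again $h=0$. Since $\nabla_if$ and $\nabla_ig$ depend on disjoint sets of variables, each value $v$ of $\nabla_if$ satisfies $\partial_vC_{\tau'}=0$. By (i), $f=0$.

\textbf{Case 2: $\tau=\alpha\beta\gamma$ and $\tau'=\alpha\beta\gamma'$, with $\alpha\neq\beta$.} We may assume $\gamma'\neq\beta$. By parity $h=0$. The vector $v=\nabla_if$ does not depend on the variable in $V_{\gamma'}$, while $\nabla_ig$ is bilinear in that variable and $y\in V_\beta$. Hence $\partial_v\partial_yC_{\tau'}=0$. By (ii), $f=0$.

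\textbf{Case 3: $\tau=\alpha\alpha\gamma$ and $\tau'=\alpha\alpha\gamma'$.} We may assume $\gamma'\neq\alpha$. Again $h=0$. Apply Lemma \ref{L:two} to the pure algebra of type $\tau'$, with $V_\alpha=W^n$. If $0\neq S\in M^+$, then $\nabla_if\perp S_Ux_i$ for all $i$. As $x_i\in S_Ux_i$ by (H1), Euler's identity gives $f=0$.

If $M^+=0$, then $\nabla_if\perp P_Ux_j$, that is $\nabla_if\in\E x_j$, for all $j\neq i$ with $x_j\neq0$. For $n\geq3$, two generic $\E$-lines in $W$ meet only in $0$, so $f=0$. For $n=2$, the cubic $f$ is annihilated by $\ip{P_zx_1,\nabla_2}$ and $\ip{P_zx_2,\nabla_1}$, hence by their commutator. This says that $f$ has equal degrees in $x_1$ and $x_2$. As this holds for all $f\in C_\tau$, we have $\gamma\neq\alpha$, and $\tau$ is also as in Lemma \ref{L:two}(b). Then $\nabla_2f$ is both in $\E x_1$ and orthogonal to it, so $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT:class}]
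For each type with $C_\tau\neq0$, the space $C_\tau$ and the $J_\alpha$ with $\alpha$ in $\tau$ generate a pure cubic algebra, by Lemma \ref{L:ops} and Theorem \ref{T:lap}. By Lemma \ref{L:disjoint}, $B$ is the tensor product of these algebras and the algebra generated by the remaining $J_\alpha$. Now apply Propositions \ref{P:one}, \ref{P:two} and \ref{P:three}.
\end{proof}

\section{First Fundamental Theorems}\label{S:fft}

We follow the method of \cite{MRm}: a Laplacian algebra of invariants which separates orbits contains all invariants, by Theorem \ref{T:lap}.

\begin{proof}[Proof of Theorem \ref{MT:fft}]
Hopf pullbacks are covered by Proposition \ref{P:pullback}. In each row of the table there are no linear invariants, so the cubics are harmonic. The operators $\delta_E$, for $E\in J$, replace a variable by an $\E$-linear combination of variables from the same component. They therefore preserve the span of the listed cubics. This also holds in row $9'$, where they are Euler operators, and in row $5'$, because Hermitian matrices have real trace. It remains to check that $\ip{\nabla f,\nabla g}\in J^2$ for listed cubics $f,g$, and to find the level sets.

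\textbf{Rows 1--5.} In row 3 the gradient identity is Cartan's. In rows 1, 2, 4, 5, the product $\ip{\nabla f,\nabla g}$ is invariant under $\UU(1)$, $\OO(2)$, $\OO(3)$, $\UU(3)$ respectively. So it lies in $J^2$ by Theorem \ref{T:quad}. Separation of orbits is clear in row 1, follows from diagonalization in row 3, and is classical in the other rows \cite{Weyl}.

\textbf{Row 6.} The products $\ip{\nabla_lf,\nabla_lg}$ are combinations of terms $\ip{x_i\times x_j,x_{i'}\times x_{j'}}$ whose indices avoid $l$. As $n\leq4$, two of these indices agree. So each term is zero or, up to sign, a polarization of $|x\times y|^2=|x|^2|y|^2-\ip{x,y}^2$.

To find the level sets we may substitute variables, so that $x_1,\dots,x_r$ are orthonormal and the rest vanish. The group $G_2$ is transitive on orthonormal pairs. The stabilizer of $(x_1,x_2)$ is transitive on the spheres orthogonal to $x_1,x_2,x_1\times x_2$. This settles $r\leq3$. If $r=4$, the restriction of the $3$-form to the span has a kernel, so we may assume $x_3\perp x_1\times x_2$. Once $x_1,x_2,x_3$ are fixed, the generators prescribe $|x_4|$ and the inner products of $x_4$ with the six orthonormal vectors $x_i$ and $x_i\times x_j$, where $i<j\leq3$ in the latter. This leaves at most two choices.

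\textbf{Rows 7--13.} Write $V=X\oplus Z$, where $Z$ carries the variables $z_l$. On $X$, the group $G$ has the same orbits as the product of the centralizers in Theorem \ref{T:quad}. In rows 11 and 12 this is because $\SO(4)$, $\Spin(7)$ and $\SU(4)$ are transitive on orthonormal $3$-frames in $\R^4$, $\R^8$ and $\C^4$. The product $\ip{\nabla_Zf,\nabla_Zg}$ is a $G$-invariant polynomial on $X$, so it lies in $J^2$.

If $Z$ has one summand, the gradients in a given summand of $X$ are sums of vectors $P_zEx_j$ (or $P_zEy_j$), for a fixed $P$ with $P_z^TP_z=|z|^2I$. Their inner products lie in $|z|^2J$. If $a\geq2$, then $\K$ is commutative. The inner products are then real parts of $\K$-linear combinations of $z_l\bar z_{l'}$ times Hermitian products on $X$, and again lie in $J^2$.

The level sets of $J$ in $Z$ are orbits. So it suffices to fix $z\in Z$ and separate the $G_z$-orbits in $X$. For $z=0$ this was done above. For $z\neq0$, the action of $G_z$ on $X$ is as follows.
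\begin{center}\small
\begin{tabular}{rl}
7: & $\OO(1)^2$, $\UU(1)^2$, $\Sp(1)^2$ on $\K^n\oplus\K^n$\\
8, 9: & $\OO(1)$ on $\R^{2n}$; $\UU(1)$ on $\C^{2n}$\\
10: & $\UU(1)$ on $\C^n$; $\Sp(1)$ on $\HH^n$\\
11: & $\UU(2)$ on $(\C^2)^3$; $\SU(4)$ on $(\C^4)^3$\\
12: & $\Sp(2)$ on $(\HH^2)^n$\\
13: & $\OO(1)$, $\UU(1)$, $\Sp(1)$ on $\K^{n+m}$
\end{tabular}
\end{center}
In each case the generators, with $z$ fixed, span the components of all Hermitian products of these vector variables. These separate the orbits.

\textbf{Rows $5'$ and $9'$.} The gradient condition is inherited from rows 5 and 9. The square of the omitted cubic lies in $B$, since $|\det|^2$ is the Gram determinant and $|\bar xzx|^2=|x|^4|z|^2$. So each level set consists of at most two orbits.
\end{proof}

\begin{remark}\label{R:limits}
For an arbitrary $\F$, the basic polynomials of degree at most three need not define a foliation. Let $\SO(4)$ act on $H^0_4(\R)$. Then $|\nabla\tr x^3|^2=9\tr x^4-\frac94(\tr x^2)^2$ is functionally independent of $\tr x^2$ and $\tr x^3$, so their level sets are not locally equidistant.

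Theorem \ref{MT:class} concerns generation, and does not classify the partitions that are merely \emph{separated} in degree three. That class is strictly larger. In row 8 with $n=a=2$, enlarge $\UU(1)$ to $\OO(2)$ by complex conjugation. The invariants of degree at most three separate orbits, as one sees by fixing $x$. But the invariant $\im(x_1\bar x_2)\im(z_1\bar z_2)$ is not in $J^2$. We leave the classification of this larger class open.
\end{remark}

\section{Homogeneity}\label{S:hom}

Fix a Hopf pullback $B$, and put $k=\dim U$. Let $H\subset\OO(U)$ be the centralizer of $\D$, acting trivially on $\Sigma_0$. The compact group
\[
G=\{(g,h)\in\OO(X)\times H:\pi(gx)=h\pi(x)\text{ for all }x\}
\]
acts on $X\oplus U^a$ and fixes $B$ pointwise. By (H2), its image in $H$ contains $H^0$.

\begin{proof}[Proof of Theorem \ref{MT:hom}]
Let $d\leq4$. Right multiplication by unit elements of $\A$ gives a subgroup of $G$ that is transitive on the fibers of $\pi$. If $\D$ is an algebra, the level sets of $A(U,\D,a+1)$ are $H$-orbits. By Proposition \ref{P:pullback}, each level set of $B$ is then a finite union of $G$-orbits, so its components are $G^0$-orbits. If $\D$ is not an algebra, then $k\leq5$ forces $k=4$, $\dim\D=3$ and $a=1$. Enlarging $\D$ to $\HH$ adds one cubic whose square lies in $B$. This does not change the components.

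Let $d=8$. Any isometry fixing $B$ pointwise lies in $G$. Indeed, it commutes with $J$, so it has the form $(g,h,\dots,h)$. Invariance of the cubics $\ip{Dz_0,z_1}$ gives $\pi(gx)=h\pi(x)$ for $D=I$, and then $h\in H$. So the foliation is homogeneous exactly when its leaves are $G^0$-orbits. By (H2) and (H5), $G^0\subset\Spin(U)$.

If the foliation is homogeneous, the stabilizer of a generic point $\Pi(x,z)$ is transitive on its fiber $S^7$. Its identity component lies in $\Spin(j)$, where $j$ is the codimension of $\D z_0+\dots+\D z_a$ in $U$. Comparing dimensions gives $j\geq5$. If $\D\neq\R I$, then $\D$ contains a complex structure, so $k\leq8$ and $j\leq4$. Hence $\D=\R I$ and $j=k-a-1\geq5$.

Conversely, under these conditions $\SO(k)$ is transitive on the level sets in $U^{a+1}$. For $x\neq0$, the stabilizer of $\Pi(x,z)$ contains a copy of $\Spin(5)$. It acts on the $8$-dimensional eigenspace of $\pi(x)$ containing $x$ by the spin representation. This is the action of $\Sp(2)$ on $\HH^2$, which is transitive on the fiber.
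\end{proof}

\begin{proof}[Proof of Theorem \ref{MT:srf}]
By Theorems \ref{MT:class}, \ref{MT:fft}, \ref{MT:hom} and \ref{T:quad}, only octonionic Hopf pullbacks remain. By Theorem \ref{T:lap}, we only need smooth vector fields spanning the tangent spaces of their level sets.

Where $x\neq0$, the map $\Pi$ is a submersion. There we use local fields in $\ker d\Pi$, together with local lifts of the fields provided by Theorem \ref{T:quad}.

The level set through $(0,z)$ lies in $0\oplus U^a$. If $a\geq2$, it is an $H$-orbit, and the Killing fields of $G$ suffice. If $a=1$, it is a sphere. Let $Y$ be any smooth field on $U$ that is tangent to the spheres and vanishes near $0$. Since $\ip{DY(z_1),Dz_1}=0$ for all $D\in\D$, there is a smooth family $\Omega(z_1)\in\mathfrak{so}(U)$ with $\Omega(z_1)Dz_1=DY(z_1)$ for all $D$. Let $\tilde\Omega(z_1)$ be its image under the spin representation on $X$. The field $(\tilde\Omega(z_1)x,Y(z_1))$ moves $z_0$ by $\Omega(z_1)z_0$. It therefore annihilates all generators of $B$, and it equals $(0,Y)$ along $x=0$.
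\end{proof}

\appendix
\section{Hopf systems and trialities}\label{A:hopf}

A \emph{triality} is a trilinear form on three Euclidean spaces whose contraction with unit vectors in any two arguments has norm one. By Hurwitz's theorem, every triality is isometric to $\ip{xy,z}$ on $\A^3$, or equivalently to $\re((xy)z)$; see \cite{Baez}.

Let $\Sigma\subset\Sym^2(X)$ be a space of dimension $d+1\geq1$ consisting of traceless matrices with scalar square. It carries a Euclidean norm defined by $P^2=|P|^2I$. Its orthonormal bases $P_0,\dots,P_d$ are Clifford systems. Define $\pi:X\to\Sigma$ by $\ip{\pi(x),P}=\ip{Px,x}$.

\begin{lemma}\label{L:hopf}
The polynomial $|\pi(x)|^2$ is a multiple of $|x|^4$ if and only if $\dim X=2d$. In that case $d=1,2,4$ or $8$, and $\pi$ is the Hopf map up to isometries.
\end{lemma}
\begin{proof}
Evaluating on an eigenvector of $P_0$ shows that the multiple can only be $1$. Write $x=u+v$ according to the $\pm1$-eigenspaces of $P_0$. The identity $|\pi(x)|=|x|^2$ becomes $\sum_{b\geq1}\ip{P_bu,v}^2=|u|^2|v|^2$. For $u\neq0$, it says that the $d$ orthogonal vectors $P_bu$ span the $(-1)$-eigenspace. In that case $(u,v,P)\mapsto\ip{Pu,v}$, for $P\perp P_0$, is a triality.
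\end{proof}

Such a $\Sigma$ is called a \emph{Hopf system}. Property (H1) below follows from the lemma. The others are standard facts on Clifford modules \cite[Chapter I]{LM}.
\begin{enumerate}
\item[(H1)] $\pi(x)x=|x|^2x$, by the equality case of the Cauchy--Schwarz inequality. So a symmetric $R$ anticommuting with $\Sigma$ has $\ip{Rx,x}=0$ for all $x$, and $R=0$.
\item[(H2)] $\Spin(\Sigma)$ acts orthogonally on $X$, and $\pi$ is equivariant.
\item[(H3)] If $d=4$ or $8$, then $P_0\cdots P_d=\pm I$.
\item[(H4)] For $d=8$, a basis of $\Sym^2(X)$ is given by $I$, the $P_i$, and the products of four distinct $P_i$. For $d=4$, a basis is given by $I$, the $P_i$, and the $P_iP_jq$ with $i<j$, where $q=\ii,\jj,\kk$ lies in the commutant $\HH$ of $\Sigma$. One of these products anticommutes with $P_l$ if $P_l$ is a factor of it, and commutes with $P_l$ otherwise.
\item[(H5)] The commutant of all the $P_iP_j$ is $\C,\HH,\HH,\R$ for $d=1,2,4,8$ respectively.
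\end{enumerate}

\begin{lemma}[Pencils of trialities]\label{L:pencil}
Suppose $f\cos\theta+g\sin\theta$ is a triality for all $\theta$. Then $g$ is obtained from $f$ by applying a linear map to just one of its three arguments.
\end{lemma}
\begin{proof}
Call the spaces $X_+,X_-,U$, and let $P_0=\pm I$ on $X_\pm$. The forms $2f$ and $2g$ define linear maps $P,Q:U\to\Sym^2(X_+\oplus X_-)$. The pencil gives a curve of Clifford systems, all starting with $P_0$. Clifford systems of a given size form finitely many compact orbits of the orthogonal group, so the curve lies in one orbit. Differentiating at $\theta=0$ gives $Q_z=[\Omega,P_z]$, with $\Omega$ skew and commuting with $P_0$. Thus
\[
g(x,y,z)=f(\Omega_+x,y,z)+f(x,\Omega_-y,z),\qquad\Omega_\pm=-\Omega|_{X_\pm}.
\]
This excludes $d=1$. If $d=2$ and $f=\re(xyz)$, then $g$ is a multiple of $\re(\ii xyz)$.

If $d=4$ and $f=\re(xyz)$, then $g=\re\big((pxy+xqy+xyr)z\big)$ with $p,q,r\in\im\HH$. Since $g$ is a triality, $|\bar xpx+q+yr\bar y|=1$ for all unit $x,y$. The first and last terms independently sweep out spheres centered at $0$. So only one of $p,q,r$ is non-zero.

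Let $d=8$. Identify $z$ with $P_z$, and $\Lambda U$ with the Clifford algebra acting on $X_+\oplus X_-$. Then $\Omega=\frac12(P_0\beta-\alpha)$ with $\alpha,\beta\in\Lambda^2U$. For a unit $z$, write $\beta=z\wedge\iota_z\beta+\beta_z$ with $\beta_z\in\Lambda^2z^\perp$. Put $u=\iota_z\alpha$ and $K=P_0z$. Then
\[
Q_z=u+K\beta_z.
\]
Choose an orthonormal basis of $z^\perp$ with $\beta_z=b_1e_{12}+b_2e_{34}+b_3e_{56}$. The matrix $K$ commutes with $z^\perp$, has square $-I$, and equals $\pm e_1\cdots e_7$ by (H3). Hence
\[
I=Q_z^2=(|u|^2+|\beta_z|^2)I+2K(u\wedge\beta_z)-\beta_z\wedge\beta_z.
\]
Taking the trace, and multiplying the traceless part by $K$, we obtain
\begin{gather}
|\iota_z\alpha|^2+|\beta|^2-|\iota_z\beta|^2=|u|^2+|\beta_z|^2=1,\label{E:scalar}\\
u\wedge\beta_z=\pm e_7\wedge(b_2b_3e_{12}+b_1b_3e_{34}+b_1b_2e_{56}).\label{E:wedge}
\end{gather}
If $\beta=0$, then $Q_z=P_{\iota_z\alpha}$, and only the third argument is modified. If $\beta\neq0$, we show that $\alpha=\pm\beta$. Then $\Omega$ vanishes on $X_+$ or on $X_-$, which finishes the proof.

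\textbf{Case 1: $\beta$ has rank two.} The right side of \eqref{E:wedge} vanishes, so $z\wedge\iota_z\alpha\wedge\beta=0$ for all $z$. Let $p$ be the projection onto the orthogonal complement of the plane of $\beta$. Then $p(\iota_z\alpha)\wedge p(z)=0$ for all $z$. As $p$ has rank at least two, $p(\iota_z\alpha)=c\,p(z)$ for a constant $c$. Skew-symmetry gives $c=0$. Thus $\alpha=\lambda\beta$, and \eqref{E:scalar} forces $\lambda=\pm1$.

\textbf{Case 2: $\beta$ has rank at least four.} For $z$ in a dense set, $\beta_z$ has rank at least four, say $b_1b_2\neq0$. Wedging with $\beta_z$ is then injective on vectors. So \eqref{E:wedge} gives $u=\pm\lambda e_7$, where
\[
\lambda b_1=b_2b_3,\qquad\lambda b_2=b_1b_3,\qquad\lambda b_3=b_1b_2.
\]
Hence $|\lambda|=|b_1|=|b_2|=|b_3|$, and this number is $\frac12$ by \eqref{E:scalar}. So $|\iota_z\beta|^2=|\beta|^2-\frac34$ for all unit $z$. Summing over an orthonormal basis gives $2|\beta|^2=8|\beta|^2-6$, whence $|\iota_z\beta|=\frac12$. Thus $2\beta$ is a complex structure, and $\iota_z\beta$ spans the kernel $\R e_7$ of $\beta_z$. Therefore $\iota_z\alpha=\pm\iota_z\beta$ on a dense set, and $\alpha=\pm\beta$.
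\end{proof}

\end{document}
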